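# Fair and Efficient Allocation Is PPAD-Complete with Two Copies of Each Good

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the computation of fair and efficient allocations when agents have additive valuations, goods come in identical copies, and each agent may receive at most one copy of each good. An allocation that is envy-free up to one good (EF1) and fractionally Pareto optimal (fPO) always exists in this model. With a single copy of each good, one can be found in strongly polynomial time. Hardness was known only when the number of copies grows polynomially with the number of agents.

In this paper, we show that the problem is already PPAD-complete with two copies. With three copies, it remains PPAD-hard when fPO is weakened to Pareto optimality (PO) and any fixed number of goods may be deleted in each envy comparison. Both results tolerate a constant multiplicative error in fairness and use bounded integer values. They therefore exclude polynomial-time approximation schemes and pseudo-polynomial time algorithms, unless every problem in PPAD is solvable in polynomial time.

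## 1 Introduction

A basic task in fair division is to allocate indivisible goods so that little envy remains and nothing is wasted. For additive valuations, Caragiannis et al. [2] proved that some allocation is both *envy-free up to one good* (EF1) and *Pareto optimal* (PO). Barman, Krishnamurthy, and Vaish [1] computed one in pseudo-polynomial time. They also showed that EF1 is compatible with *fractional Pareto optimality* (fPO).

Mahara [8] then computed an EF1 and fPO allocation in polynomial time for a fixed number of agents. He asked whether this is possible for any number of agents, and what can be achieved for chores and beyond additive valuations. The first question now has a positive answer: Shah [10] reports a strongly polynomial algorithm, cited there as [DIM+26]. It is natural to ask how far this tractability extends.

One of the smallest extensions lets a good have several identical copies, of which an agent can use only one. Examples include seats in a seminar, tickets for an event, and copies of a book. EF1 and fPO allocations still exist in this model. With $n$ agents, finding one is PPAD-complete when every good has between $n^{\delta}$ and $n-1$ copies, for any fixed $\delta\in(0,1)$ [10]. This leaves open every constant number of copies, as well as the weaker requirement PO. We show that tractability ends at the second copy for fPO, and no later than the third for PO.

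### 1.1 Related Work

**Goods with copies.** Gafni et al. [6] studied this model and related it to chore division. Cookson, Ebadian, and Shah [3] obtained approximate fairness from Nash social welfare and asked whether EF1 and PO are compatible. The closest work to ours is that of Shah [10]. Besides the existence and hardness results above, it gives a polynomial-time algorithm for an fPO allocation that is EF1 within a factor $5/4$.

**Chores and constraints.** Mahara [9] proved that fair and efficient allocations of additive chores exist, and Shah [10] proved that finding an EF1 and fPO allocation of chores is PPAD-complete. The problem is also PPAD-complete when bundles must have balanced sizes (see [4] and the discussion in [10]). Tröbst and Vazirani [11] proved PPAD-hardness for envy-free and efficient lotteries in matching markets. Our model places no bound on bundle sizes.

**More general valuations.** For submodular valuations, an EF1 and PO allocation need not exist [7]. Our results locate a computational barrier within a small subclass where existence is guaranteed.

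### 1.2 Our Contributions

Throughout, $\varepsilon=10^{-24}$. We have not tried to optimize any constant.

**Theorem 1.1.** *When each good has at most two copies, computing an EF1 and fPO allocation is PPAD-complete. Moreover, computing a $(1+\varepsilon)$-EF1 and fPO allocation is PPAD-hard, even if all values are integers bounded by an absolute constant.*

In particular, the factor $5/4$ of [10] cannot be brought arbitrarily close to $1$ unless PPAD is tractable. One more copy lets us weaken both requirements.

**Theorem 1.2.** *Fix an integer $d\ge1$. When each good has at most three copies, computing a $(1+\varepsilon)$-EF$d$ and PO allocation is PPAD-hard, even if all values are bounded integers. In particular, computing an EF1 and PO allocation is PPAD-hard.*

We also settle every fixed common number of copies.

**Theorem 1.3.** *For every fixed $k\ge2$, computing an EF1 and fPO allocation is PPAD-complete when each good has exactly $k$ copies. Hardness also holds for $(1+\varepsilon)$-EF1 and fPO.*

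Membership in PPAD is due to Shah [10]. Our contribution is the hardness.

### 1.3 Our Techniques

We reduce from Pure-Circuit [5]. As in Shah's reduction for chores [10], a large group of reference agents fixes the scale of all utilities, and auxiliary agents turn envy into comparisons of prices. Auxiliary agents play a similar role in [11]. The gates and the two amplification mechanisms below are the new ingredients.

Each node of the circuit has a stock of single-copy goods, and its signal is the price of that stock. A gate consists of many cells. In each cell, an *anchor* and her *followers* hold copies of the same goods. When the input stock is cheap, fairness forces the anchor to hold some of it. The shared goods cancel when a follower compares herself with the anchor, so she must be compensated, and this makes the output stock expensive. When the input stock is expensive, other agents would envy a follower who held much beyond the shared goods, and the output stock becomes cheap. Thus copies give us negation.

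The main difficulty is that a gate consumes part of the stock it reads. With one follower per cell, it creates only about as much demand on its output as it places on its input, so signals cannot be amplified. With three copies, each anchor has two followers, and the gain is almost two. With two copies, we use indivisibility instead. If $t+2$ agents share $t+1$ very valuable goods, then EF1 and fPO tie their supporting weights together. This carries a price from a small stock to an arbitrarily large one.

### 1.4 Organization

Section 2 defines the model and the circuit problem. Section 3 describes the two constructions, and Section 4 proves Theorems 1.1 and 1.2. Section 5 lists open questions. Appendix A derives our circuit problem from Pure-Circuit, and Appendix B proves Theorem 1.3.

## 2 Preliminaries

**The fair division model.** There is a set $N$ of agents and a set $M$ of goods. Good $g$ has $k_g\le |N|$ copies, each of value $v_{ig}\ge0$ to agent $i$. We write $v_i(S)=\sum_{g\in S}v_{ig}$. An *allocation* $\mathbf x=(\mathbf x_i)_{i\in N}$ consists of sets $\mathbf x_i\subseteq M$ such that each good $g$ lies in exactly $k_g$ of them. A *fractional allocation* consists of numbers $x_{ig}\in[0,1]$ with $\sum_i x_{ig}=k_g$. Valuations extend to it linearly.

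**Fairness notions.** For $\alpha\ge1$, an allocation is *$\alpha$-EF$d$* if, for all agents $i,j$, some $D\subseteq\mathbf x_j$ with $|D|\le d$ satisfies $\alpha v_i(\mathbf x_i)\ge v_i(\mathbf x_j\setminus D)$. EF1 is the case $\alpha=d=1$. Every $(1+\varepsilon)$-EF$d$ allocation satisfies

$$v_i(\mathbf x_i)\ \ge\ (1-\varepsilon)\,v_i(A)-d\max_{g\in A}v_{ig}\qquad\text{for all } i,j \text{ and } \emptyset\ne A\subseteq\mathbf x_j. \tag{1}$$

**Efficiency notions.** An allocation is PO if no allocation makes some agent better off and no agent worse off. It is fPO if no fractional allocation does so. Thus fPO implies PO.

**Lemma 2.1.** *An allocation $\mathbf x$ is fPO if and only if there are weights $w_i>0$ such that*

$$w_iv_{ig}\ge w_jv_{jg}\qquad\text{whenever } g\in\mathbf x_i\setminus\mathbf x_j. \tag{2}$$

*Proof.* Condition (2) says exactly that $\mathbf x$ maximizes $\sum_i w_iv_i(\mathbf y_i)$ over fractional allocations $\mathbf y$. This implies fPO.

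Conversely, an fPO allocation $\mathbf x$ maximizes $\sum_i v_i(\mathbf y_i)$ subject to $v_i(\mathbf y_i)\ge v_i(\mathbf x_i)$ for all $i$. Let $\lambda_i\ge0$ be optimal dual multipliers for these constraints. Then $\mathbf x$ maximizes the weighted sum with $w_i=1+\lambda_i$. ∎

We call $w_iv_{ig}$ the *bid* of $i$ for $g$.

**Proposition 2.2** (Shah [10, Section 1.3]). *For arbitrary numbers of copies, an EF1 and fPO allocation exists, and computing one belongs to PPAD.*

**Threshold circuits.** Set $R=10^{12}$ and define the integers

$$a_1=R+1,\quad b_1=1.01R,\quad a_2=b_1+1,\quad b_2=1.02R,\quad H=1.03R.$$

A *threshold circuit* is a finite set of nodes. Each node $u$ has a type $\tau_u\in\{1,2\}$, a size $s_u\in\{1,\dots,81\}$, and a set $\mathrm{In}(u)$ of one or two other nodes. We say that $u'$ *reads* $u$ if $u\in\mathrm{In}(u')$. The sizes must satisfy

$$\sum_{u'\text{ reads }u}\tau_{u'}s_{u'}\ \le\ \tfrac32 s_u\qquad\text{for every node } u. \tag{3}$$

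A *solution* assigns a number $q_u\ge0$ to each node. Writing $\mu_u=\min_{u'\in\mathrm{In}(u)}q_{u'}$, it must satisfy

$$\mu_u<a_{\tau_u}\ \Rightarrow\ q_u>b_2,\qquad\qquad \mu_u>b_{\tau_u}\ \Rightarrow\ q_u\le R. \tag{4}$$

**Lemma 2.3.** *Finding a solution of a threshold circuit is PPAD-hard.*

The proof is in Appendix A.

## 3 Our Constructions

Fix a threshold circuit and an integer $d\ge1$. For $K\in\{1,2\}$, we build an instance $\mathcal I_K$ in which every good has at most $K+1$ copies. For $\mathcal I_1$ we take $d=1$. Put

$$\eta=1/R,\qquad W=3R^2,\qquad L=dRb_1b_2,\qquad \ell=L/R.$$

We will repeatedly use

$$\varepsilon=\eta^2,\qquad dR\le\eta^2L,\qquad dW\le3\eta L. \tag{5}$$

Every value that is not specified below is zero. Every good has one copy, except for the *shared goods*.

**Stocks.** Each node $u$ has a set $T_u$ of $1600s_u\ell$ goods and a set $Y_u$ of $800Ks_u\ell$ goods. In $\mathcal I_2$ these are the same set, so $Y_u=T_u$. In $\mathcal I_1$ they are disjoint. Sets belonging to different nodes are disjoint. All these goods are called *stock goods*.

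**Gates.** Each node $u$ has a gate with its own agents. When $u$ is clear, we write

$$s=s_u,\qquad a=a_{\tau_u},\qquad b=b_{\tau_u},\qquad c=L/b.$$

The *input goods* of the gate are those in $\bigcup_{u'\in\mathrm{In}(u)}T_{u'}$. Its *output goods* are those in $Y_u$.

The gate has one *pacer*, $s$ *rivals*, and $10^5s$ *cells*. Each cell has one *anchor*, $K$ *followers*, and $c$ shared goods with $K+1$ copies each. Table 1 gives the values.

| Agent | Input good | Output good | Shared good |
|---|---|---|---|
| pacer | $a$ | $0$ | $0$ |
| rival | $b$ | $R$ | $b$, in every cell of the gate |
| anchor | $b$ | $0$ | $b+1$, in her own cell |
| follower | $R$ | $H$ | $W$, in her own cell |

*Table 1: Values of the agents of a gate.*

**Buffers (only in $\mathcal I_1$).** Each node $u$ also has a buffer. It consists of two *sensors*, one *keeper* for each good of $T_u$, and $|T_u|+1$ goods called *prizes*.

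- The sensors and keepers value each prize of their buffer at $2L$.
- A sensor values each good of $Y_u$ at $H$.
- A keeper values her own good of $T_u$ at $H-1$.

**Bankers and coins.** Let $n_0$ be the number of agents defined so far. We add $B$ *bankers* and $BL$ goods called *coins*. Every agent of the instance values every coin at $1$. The bankers have a common valuation $v_0$, which also assigns value $R$ to each stock good and each shared good.

We take the least integer $B$ for which $\eta BL/4$ is at least $2Ln_0$ and at least the total $v_0$-value of all copies of stock goods and shared goods.

For fixed $d$, the numbers of agents and goods are linear in the size of the circuit, and all values are bounded integers.

**Reading an allocation.** Given an allocation $\mathbf x$, define

$$q_u=\min\{v_{ig}: g\in T_u,\ g\in\mathbf x_i\}. \tag{6}$$

This is the least number of coins for which some holder of a good of $T_u$ would give it up.

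## 4 Analysis of Our Constructions

We show that (6) satisfies (4). In Sections 4.1 and 4.2, $\mathbf x$ is any $(1+\varepsilon)$-EF$d$ and PO allocation of $\mathcal I_1$ or $\mathcal I_2$. We use fPO only in Section 4.4.

### 4.1 Utilities and Trades

**Lemma 4.1.** *Some banker holds at least $(1-\eta/4)L$ coins. Every agent $i$ satisfies*

$$v_0(\mathbf x_i)\le(1+\eta)L\qquad\text{and}\qquad v_i(\mathbf x_i)\ge(1-\eta)L.$$

*Moreover, agent $i$ holds at most $2\ell$ stock goods, and her coins and stock goods together are worth at most $3L/2$ to her.*

*Proof.* The total $v_0$-value of all copies is at most $(1+\eta/4)BL$. Hence some banker has utility at most $(1+\eta/4)L$. Applying (1) to this banker gives

$$(1-\varepsilon)v_0(\mathbf x_i)\le(1+\eta/4)L+dR,$$

and therefore $v_0(\mathbf x_i)\le(1+\eta)L$.

The non-bankers thus hold at most $2Ln_0\le\eta BL/4$ coins in total. So some banker holds at least $(1-\eta/4)L$ coins. Applying (1) to agent $i$ and these coins gives $v_i(\mathbf x_i)\ge(1-\eta)L$.

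The last two claims follow from the bound on $v_0(\mathbf x_i)$. Indeed, a stock good has $v_0$-value $R$ and is worth at most $1.03R$ to any agent. ∎

We call the banker of Lemma 4.1 the *rich banker*. The *cash* of a non-banker is the number of her coins, plus $R$ for each stock good that she holds and values at exactly $R$. For pacers and anchors, cash consists of coins only. For followers, it consists of coins and input goods.

**Lemma 4.2.** *Suppose that a non-banker $i$ has cash at least $2R$. If $g\in\mathbf x_j\setminus\mathbf x_i$ and $v_{jg}\le2R$, then $v_{ig}\le v_{jg}$.*

*Proof.* Agent $i$ can obtain $2R$ coins by giving the rich banker at most two of the stock goods counted in her cash, for $R$ coins each. No utility changes. She can then pay $v_{jg}$ coins to $j$ for the copy of $g$. If $v_{ig}>v_{jg}$, the result is a Pareto improvement. ∎

**Lemma 4.3.** *An anchor who holds an input good, or at least $2R$ coins, holds all shared goods of her cell.*

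*Proof.* Suppose that she lacks a shared good $e$ of her cell. It has $K+1$ copies, so one of its holders $j$ is not a follower of that cell. Then $j$ is a rival of the gate, a banker, or an agent with $v_{je}=0$. In each case $v_{je}\le b$, and $j$ values every input good of the gate at least as much as $e$.

If the anchor holds an input good, exchanging it with $j$ for $e$ raises her utility by $1$ and does not hurt $j$. This contradicts PO. If she holds at least $2R$ coins, Lemma 4.2 gives $b+1\le v_{je}$, which is also a contradiction. ∎

### 4.2 The Gates

We first bound how much of a stock its readers can absorb.

**Lemma 4.4.** *The pacers, rivals, and anchors of the nodes that read $u$ together hold at most $1506s_u\ell$ goods of $T_u$.*

*Proof.* Consider a gate of type $\tau$ and size $s$. An anchor with $t\ge1$ input goods also holds $c$ shared goods, by Lemma 4.3. Lemma 4.1 gives $R(t+c)\le(1+\eta)L$. Hence

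$$t\le(1+\eta-R/b)\,\ell\le0.01\,\tau\ell.$$

The pacer and each rival hold at most $2\ell$ input goods. The total for this gate is at most $(1000\tau s+2s+2)\ell\le1004\tau s\ell$. Summing over the readers of $u$ and using (3) proves the lemma. ∎

The next two lemmas describe a gate with a cheap input and a gate with expensive inputs.

**Lemma 4.5.** *If $\mu_u<a$, then some follower of the gate of $u$ has cash at least $2R$.*

*Proof.* Some input good is held by an agent who values it below $a$. The pacer and the anchors value it at $a$ or more. By Lemma 4.2, each of them holds fewer than $2R$ coins.

The pacer has utility at least $(1-\eta)L$, and she values only coins and input goods. So she holds at least $(1-2\eta)L/a$ input goods.

Consider an anchor with $t$ input goods. Her utility is at most

$$bt+(b+1)c+2R\le bt+(1+2\eta)L.$$

By (1), applied to the pacer's input goods, her utility is at least $(1-3\eta)Lb/a$. Since $b/a\ge1.0099$, we get $bt\ge0.0098L$. Since $b\le1.02R$, this gives $Rt\ge0.0096L$. In particular $t\ge1$, so by Lemma 4.3 she holds all $c$ shared goods of her cell.

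Now consider a follower of the same cell. Apply (1) to the anchor's shared goods and input goods. The follower's utility is at least

$$(1-\varepsilon)(Wc+0.0096L)-dW\ \ge\ Wc+0.0095L,$$

where we used (5) and $\varepsilon Wc\le3\eta L$. Her own shared goods contribute at most $Wc$. If her cash is below $2R$, her output goods are therefore worth at least $0.0094L$ to her. She then holds at least $0.0094L/H>0.008\ell$ of them.

If this were true of all $10^5Ks$ followers, they would hold more than $800Ks\ell=|Y_u|$ output goods, which is impossible. ∎

**Lemma 4.6.** *If $\mu_u>b$, then either some rival of the gate of $u$ holds a good of $Y_u$, or the followers of this gate together hold at most $Ks_u\ell$ goods of $Y_u$.*

*Proof.* Every agent of the gate values input goods at $b$ or less, so none of them holds an input good. Assume that no rival holds an output good. We proceed in four steps.

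1. *Every anchor holds at least $(1-3\eta)c$ shared goods of her cell.* If she has at least $2R$ coins, this follows from Lemma 4.3. Otherwise, by Lemma 4.1, her shared goods are worth at least $(1-2\eta)L$ to her. Their number is then at least $(1-2\eta)L/(b+1)\ge(1-3\eta)c$.

2. *Every follower holds at least $(1-5\eta)c$ shared goods of her cell.* Let $c'$ be their number. By Lemma 4.1 and (1), applied to the anchor's shared goods,
$$Wc'+\tfrac32L\ \ge\ (1-\varepsilon)(1-3\eta)Wc-dW.$$
The claim follows because $3L/(2W)\le\eta c$ and $\varepsilon c+d\le\eta c$.

3. *Some rival has utility at most $(1+2\cdot10^{-6})L$.* By Steps 1 and 2, at most $(3+5K)\eta c\le13\eta c$ copies of a cell's shared goods are held outside the cell. There are $10^5s$ cells and $s$ rivals. So some rival holds at most $13\cdot10^5\eta c$ shared goods of the gate, worth at most $1.3\cdot10^{-6}L$ to her. The only other goods she holds and values are coins. She has at most $(1+\eta)L$ of those.

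4. *Every follower holds at most $10^{-5}\ell$ output goods.* Let $y$ be their number. Apply (1) to the rival of Step 3 and the follower's shared goods and output goods. Since $bc=L$, we obtain
$$(1+2\cdot10^{-6})L\ \ge\ (1-\varepsilon)\big((1-5\eta)L+Ry\big)-db.$$
Hence $Ry\le10^{-5}L$.

Summing Step 4 over the $10^5Ks$ followers proves the lemma. ∎

### 4.3 Three Copies

*Proof of Theorem 1.2.* Let $\mathbf x$ be a $(1+\varepsilon)$-EF$d$ and PO allocation of $\mathcal I_2$. Recall that $Y_u=T_u$. We verify (4) at each node $u$.

Suppose that $\mu_u<a$. By Lemma 4.5, some follower of the gate has cash at least $2R$. She values each good of $T_u$ at $H$, and nobody values it more. By Lemma 4.2, every holder of such a good values it at $H$. Thus $q_u=H>b_2$.

Suppose that $\mu_u>b$. If a rival of the gate holds a good of $T_u$, then $q_u\le R$. Otherwise, consider the agents who value goods of $T_u$ above $R$. They are the followers of this gate and the pacers, rivals, and anchors of the nodes that read $u$. By Lemmas 4.6 and 4.4, they hold at most $1508s_u\ell<|T_u|$ goods of $T_u$. Some good of $T_u$ therefore has another holder, and $q_u\le R$.

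So (6) solves the circuit, and Lemma 2.3 completes the proof. ∎

**Remark 4.7.** Theorem 1.2 can be stated without any feasibility constraint. Regard the copies of a good as perfect substitutes, so that a second copy adds no value. These are gross substitutes valuations. In $\mathcal I_2$, every good $g$ is valued positively by at least $k_g$ agents, so a PO allocation gives nobody two copies. Hence EF1 and PO is PPAD-hard in the unconstrained model, for valuations that are additive over groups of at most three perfect substitutes.

### 4.4 Two Copies

Let $\mathbf x$ be a $(1+\varepsilon)$-EF1 and fPO allocation of $\mathcal I_1$. Take weights as in Lemma 2.1, scaled so that the largest is $1$.

By (2), a single-copy good is held by a highest bidder. Hence every holder of a coin has weight $1$, including the rich banker. It follows that the holder of any stock good bids at least $R$ for it.

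Fix a node $u$. We call the sensors and keepers of its buffer *members*.

**Lemma 4.8.** *All prizes of the buffer are held by members. Some member holds no prize, and some sensor holds a prize.*

*Proof.* Here and below, prizes are those of this buffer. Only members bid a positive amount for them, which proves the first claim. There are $|T_u|+2$ members and $|T_u|+1$ prizes, so some member holds none. Her utility is at most $3L/2$ by Lemma 4.1.

If another member held two prizes, then (1) with $d=1$ would give $3L/2\ge(1-\varepsilon)4L-2L$, which is false. So the keepers hold at most $|T_u|$ prizes, and a sensor holds one. ∎

**Lemma 4.9.** *If $\mu_u<a$, then $q_u>b_2$.*

*Proof.* By Lemma 4.5, some follower of the gate holds a coin or an input good. She values input goods at $R$, so in either case her weight is $1$. She therefore bids $H$ for every good of $Y_u$. Consequently, a sensor who holds a good of $Y_u$ has weight $1$.

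Take a member who holds no prize. Her utility is at least $(1-\eta)L>H$. If she is a keeper, she must hold a coin. If she is a sensor, she must hold a coin or a good of $Y_u$. Thus every member without a prize has weight $1$.

By Lemma 4.8, such a member exists, and she bids $2L$ for every prize. So every member with a prize has weight $1$ as well.

In particular, each keeper bids $H-1$ for her good of $T_u$. The holder of that good bids at least as much and has weight at most $1$. Hence $q_u\ge H-1>b_2$. ∎

**Lemma 4.10.** *If $\mu_u>b$, then $q_u\le R$.*

*Proof.* We first find a good of $Y_u$ whose holder values it at $R$ or less. If a rival of the gate holds a good of $Y_u$, take that good. Otherwise the followers hold at most $s_u\ell$ goods of $Y_u$, by Lemma 4.6, and the two sensors hold at most $4\ell$. Since $|Y_u|=800s_u\ell$, some other agent holds one, and she values it at $R$ or less.

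The highest bid for this good is at most $R$. Hence both sensors have weight at most $R/H$. By Lemma 4.8, a sensor holds a prize, and every keeper values that prize as much as she does. So every keeper also has weight at most $R/H$. A keeper's bid for her good of $T_u$ is then at most $R(H-1)/H<R$, and she does not hold it.

The only other agents who value a good of $T_u$ above $R$ are the pacers, rivals, and anchors of the nodes that read $u$. By Lemma 4.4, they hold at most $1506s_u\ell<|T_u|$ such goods. Therefore $q_u\le R$. ∎

*Proof of Theorem 1.1.* By Lemmas 4.9 and 4.10, every $(1+\varepsilon)$-EF1 and fPO allocation of $\mathcal I_1$ yields a solution of the circuit through (6). Hardness follows from Lemma 2.3, and membership from Proposition 2.2. ∎

## 5 Conclusion

Computing an EF1 and fPO allocation is easy with one copy of each good and PPAD-complete with any larger fixed number. With three copies, hardness persists for PO and for any fixed number of deleted goods.

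We have not settled EF1 and PO with two copies. Our buffer relies on supporting weights for the prizes, and PO alone does not provide them. This case could therefore separate the complexities of PO and fPO. It also remains open to determine the best fairness factor attainable with fPO in polynomial time. Assuming that PPAD is intractable, it lies between $1+10^{-24}$ and $5/4$.

## Appendix A. Proof of Lemma 2.3

An instance of Pure-Circuit consists of nodes and gates, and each node is an output of exactly one gate. A solution labels every node with $0$, $1$, or $\bot$, subject to the following rules.

- A NOR gate has two inputs and one output. The output is $0$ if some input is $1$. It is $1$ if both inputs are $0$.
- A PURIFY gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

Finding a solution is PPAD-complete [5].

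Given a solution of a threshold circuit, label $u$ with $1$ if $q_u\le R$, with $0$ if $q_u>b_2$, and with $\bot$ otherwise. Since $R<a_1<b_1<a_2<b_2$, condition (4) makes every two-input node obey the NOR rule. A one-input node is an *inverter*: it negates its input whenever that input is $0$ or $1$. Nodes below have type 1 unless stated otherwise.

Start from the nodes of a Pure-Circuit instance. Below each node, attach a complete binary tree of inverters. Take the least positive even depth that provides a separate leaf for each use of the node as an input. If the node has label $0$ or $1$, all its leaves have the same label.

For a NOR gate, let its output node read the two corresponding leaves.

For a PURIFY gate with input leaf $z$, add two inverters that read $z$, one of type 1 and one of type 2. Let the two output nodes be inverters reading one of them each. If $q_z>b_1$, the type 1 inverter has label $1$. Otherwise $q_z<a_2$, and the type 2 inverter has label $0$. So at least one output is in $\{0,1\}$. If $z$ has label $0$ or $1$, both outputs have that label.

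Thus the labels of the original nodes solve the Pure-Circuit instance. No node reads itself, and each node is read by at most two nodes.

It remains to ensure (3). Give size $16$ to every node constructed so far. After each such node, insert a chain of four type 1 inverters of sizes $24,36,54,81$. Let the former readers of the node read the end of this chain instead.

The chain preserves the labels $0$ and $1$, and the two inverters of a PURIFY gate still read a common node. So the argument above remains valid. Sizes grow by a factor of $3/2$ along the chain. At its end, the left side of (3) is at most $2\cdot2\cdot16\le\frac32\cdot81$. Hence (3) holds at every node, and the circuit has linear size. ∎

## Appendix B. Proof of Theorem 1.3

Start from $\mathcal I_1$, and let $V$ be its largest value. Each of its goods $g$ is valued positively by at least $k_g$ agents. We modify the instance as follows.

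- Raise the number of copies of each good $g$ to $k$, and add $k-k_g$ *guards* of $g$.
- Add $4k$ further agents, called *idlers*.
- Add $F$ goods called *fillers*, with $k$ copies each, where $F$ is one more than the new number of agents.

Every agent values every filler at $1$. The values of the original agents for the original goods are multiplied by $Z=2R^2F$. A guard of $g$ values $g$ at $ZV+1$. All other values are zero.

Let $\mathbf x$ be a $(1+\varepsilon)$-EF1 and fPO allocation of the new instance, with weights $w$ satisfying (2).

*No agent holds all fillers.* If some agent did, every other idler would hold at least $(F-1)/(1+\varepsilon)\ge F/4$ fillers. This would require at least $F+(4k-1)F/4>kF$ copies.

*Every holder of a filler has maximum weight.* Let $\pi$ be the $k$-th largest weight. By (2), every holder of a filler has weight at least $\pi$. An agent of weight above $\pi$ would hold all fillers, so $\pi$ is the maximum.

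*Every guard holds her good.* Suppose that a guard of $g$ does not hold $g$. Some agent holds two fillers, so fairness forces the guard to have positive utility. She therefore holds a filler and has maximum weight. Her bid for $g$ then exceeds that of every agent who is not a guard of $g$. There are fewer than $k$ guards of $g$, so this contradicts (2).

The remaining $k_g$ copies of $g$ go to original agents. Indeed, at least $k_g$ of them bid a positive amount, while every other agent who is not a guard of $g$ bids zero. Restricting $\mathbf x$ to the original agents and goods thus gives an allocation $\mathbf y$ of $\mathcal I_1$. It satisfies (2), so it is fPO.

Finally, let $i$ and $j$ be original agents, and let $v_i$ denote the original valuation. Fairness of $\mathbf x$ gives a set $D$ with $|D|\le1$ such that

$$(1+\varepsilon)\big(Zv_i(\mathbf y_i)+F\big)\ \ge\ Zv_i(\mathbf y_j\setminus D).$$

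Hence $(1+\varepsilon)v_i(\mathbf y_i)>v_i(\mathbf y_j\setminus D)-R^{-2}$. Both $(1+\varepsilon)v_i(\mathbf y_i)$ and $v_i(\mathbf y_j\setminus D)$ are integer multiples of $R^{-2}$, so the first is at least the second. Thus $\mathbf y$ is $(1+\varepsilon)$-EF1, and the theorem follows from Theorem 1.1 and Proposition 2.2. ∎
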